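\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Degenerations of scrolls via Menger's theorem]%
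{Degenerations of scrolls to unions of planes via Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Calabri, Ciliberto,
Flamini and Miranda on the Hilbert scheme of linearly normal, non-special
scrolls and on their degenerations to unions of planes with points of type
$R_3$ and $S_4$. The planes are written down all at once from a graph, their
intersections are determined by Menger's theorem, and their union is smoothed
by deforming a nodal curve in the Grassmannian of lines.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns a question which goes back to G.~Zappa \cite{Zap}: to
degenerate a scroll, inside its projective space, to a union of planes whose
singularities are as mild as possible. The relevant singularities are the
\emph{Zappatic} points of type $R_3$ and $S_4$, namely the vertices of cones
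over a chain of three lines and over a fork of four lines (cf.\ Definition
\ref{def:zapp}).

Calabri, Ciliberto, Flamini and Miranda answered the question with the
following result.

\begin{theorem}[cf.\ Theorem 1.2 in \cite{CCFM}]\label{thm:main}
Suppose that $g=0$ and $d\geq2$, or $g=1$ and $d\geq5$, or $g\geq2$ and
$d\geq2g+4$. In the Hilbert scheme of scrolls of degree $d$ and sectional genus
$g$ in $\Pp^{d-2g+1}$, exactly one irreducible component $\HH_{d,g}$ has as its
general member a smooth, linearly normal scroll $S$ with $H^1(S,\Oc_S(1))=0$.
This component
\begin{itemize}
\item[(i)] is generically reduced, of dimension $(d-2g+2)^2+7(g-1)$;
\item[(ii)] contains a planar Zappatic surface whose Zappatic singularities
are $d-2g+2$ points of type $R_3$ and $2g-2$ points of type $S_4$ if $g\geq1$,
and $d-2$ points of type $R_3$ if $g=0$;
\item[(iii)] dominates the moduli space of curves $\M_g$.
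\end{itemize}
\end{theorem}

The first count in (ii) makes sense only for $g\geq1$; the one for $g=0$ is
that of Proposition 3.8 in \cite{CCFM}.

The proof in \cite{CCFM} is by induction on the genus. At each step a quadric
is attached to a scroll, the union is smoothed, and the smoothing is recognized
to be a scroll by adjunction theory and the bound for $K^2$ in \cite{CCFMk2}.
As pointed out in \cite[\S\,5]{CCFMns}, the assertions other than (ii) are
essentially contained in the earlier work of Arrondo, Pedreira and Sols
\cite{APS}. For (ii), in the full range of $d$ and $g$, we know of no proof
besides that of \cite{CCFM}.

Our purpose is to prove all of Theorem \ref{thm:main} directly, using no result
from these papers. For $g\geq2$ the union of planes is obtained as follows.
Take a suitable graph with $d$ vertices, each of valence $2$ or $3$. Assign a
vector to each vertex, subject to one general linear relation between each
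trivalent vertex and its three neighbours. Then each vertex spans a plane
together with its neighbours. One application of Menger's theorem shows that
these planes have no unexpected intersections. Their union is swept out by a
nodal curve of lines, and it is enough to smooth this curve. The argument gives
a more precise form of (ii) (cf.\ Proposition \ref{prop:real} and Theorem
\ref{thm:smooth}):

\begin{theorem}\label{thm:graphs}
Let $G$ be a connected simple graph of genus $g$ with $d$ vertices, all of
valence $2$ or $3$. Assume that each connected subgraph of genus $h\geq1$ has
at least $2h+4$ vertices. Then $\HH_{d,g}$ contains a planar Zappatic surface
with dual graph $G$, whose Zappatic singularities are one $R_3$-point for each
bivalent vertex and one $S_4$-point for each trivalent vertex.
\end{theorem}

Several ingredients are borrowed. Viewing a scroll as a curve in a Grassmannian
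is classical, and Coskun \cite{Cos} studies limits of rational scrolls in this
way, with a comparison of Hilbert polynomials to exclude embedded components.
Remark 3.11 in \cite{CCFM} observes that in a planar degeneration the ruling
tends to a union of pencils; we use this observation in reverse. Smoothing a
nodal curve by the vanishing of $H^1$ of the ambient tangent bundle is a
standard technique (cf.\ \cite{HH}). The link between general linear relations
on a graph and disjoint paths comes from the theory of gammoids of Mason
\cite{Mas} and Ingleton--Piff \cite{IP} (cf.\ also \cite{Ard}). Finally, the
condition on subgraphs in Theorem \ref{thm:graphs} is the case $p=3$ of
Assumption 1.1 in \cite{BRSV}, where it serves to study syzygies of unions of
lines.

The paper is organized as follows. In \S\,\ref{S:not} we fix notation and state
two standard facts. In \S\,\ref{S:planes} we construct the unions of planes,
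and in \S\,\ref{S:smooth} we smooth them to scrolls. In \S\,\ref{S:hilb} we
complete the proofs of both theorems by well-known arguments, included for
completeness. In \S\,\ref{S:comments} we compare our proof with the original
one.

\section{Notation and preliminaries}\label{S:not}

We work over $\C$ and we always set $r=d-2g+1$.

A \emph{smooth scroll} of degree $d$ and genus $g$ is a surface $S=\Pp(E)$,
embedded by sections of $\Oc_{\Pp(E)}(1)$, where $E$ is a vector bundle of rank
two and degree $d$ on a smooth, connected, projective curve $C$ of genus $g$.
One has $H^i(\Oc_S(1))=H^i(E)$ and $\chi(E)=r+1$. The scroll is
\emph{non-special} if $H^1(E)=0$. Thus a non-special scroll in $\Pp^r$ is
linearly normal if and only if it is non-degenerate. We denote by $\U_{d,g}$
the set of points of the Hilbert scheme of $\Pp^r$ which represent smooth,
non-special, linearly normal scrolls of degree $d$ and genus $g$.

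\begin{definition}[cf.\ \S\,2 in \cite{CCFM}]\label{def:zapp}
Consider a curve spanning $\Pp^{k+1}$ which consists of a line and of $k$
pairwise disjoint lines meeting it. A point of a surface is \emph{of type
$R_3$} [resp.\ \emph{$S_4$}] if it is locally analytically isomorphic to the
vertex of the cone over such a curve, with $k=2$ [resp.\ $k=3$].

Let $X$ be a reduced, connected union of planes. If each singular point of $X$
is of type $R_3$ or $S_4$, or lies on exactly two planes and these meet along a
line, then $X$ is a \emph{planar Zappatic surface}, and its $R_3$- and
$S_4$-points are its \emph{Zappatic singularities}. (The general definition
allows further types, which do not occur here.) The \emph{dual graph} of $X$
has a vertex for each plane and an edge for each double line.
\end{definition}

Graphs are finite and simple. The \emph{genus} of a connected graph with $n$
vertices and $e$ edges is $e-n+1$. We write $N[v]$ for the set formed by a
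vertex $v$ and its neighbours. We use the edge version of Menger's theorem
(cf.\ \cite[\S\,3.3]{Die}).

\begin{theorem}[Menger]\label{thm:menger}
Let $A$ be a set of vertices of a graph and let $z\notin A$ be a vertex.
Suppose that at least $k$ edges leave each set of vertices which contains $A$
and not $z$. Then there are $k$ edge-disjoint paths from $A$ to $z$.
\end{theorem}

We also need the following standard fact of deformation theory.

\begin{lemma}\label{lem:def}
Let $f_0:C_0\to M$ be a morphism from a connected, projective, nodal curve to a
smooth projective variety, with $H^1(f_0^*\T_M)=0$. Then there are a smooth,
connected, pointed curve $(\D,0)$, a flat projective family $\CC\to\D$ with
central fibre $C_0$ and all other fibres smooth and connected, and a morphism
$f:\CC\to M$ extending $f_0$.
\end{lemma}

\begin{proof}
Take any smoothing $\CC\to\D$ of the abstract nodal curve $C_0$ (cf.\
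\cite[\S\,1]{DM}). The obstructions to lifting $f_0$ lie in $H^1(f_0^*\T_M)$
(cf.\ \cite[Exp.~III, \S\,5]{SGA}), so the scheme $\Hom_\D(\CC,M\times\D)$ is
smooth over $\D$ at $[f_0]$. Hence it has a section through $[f_0]$ after an
\'etale base change.
\end{proof}

\section{Unions of planes: constructions from graphs}\label{S:planes}

We first list the properties we want our unions of planes to have.

\begin{definition}\label{def:real}
Let $G$ be a connected graph of genus $g$ with $d\geq2$ vertices, all of
valence at most $3$, and with no cycle of length less than $5$. A
\emph{realization} of $G$ is a reduced union $X=\bigcup_v V_v\subset\Pp^r$ of
planes indexed by the vertices, with points $p_v\in V_v$, such that:
\begin{itemize}
\item[(a)] if $u,v$ are adjacent, then $p_u\neq p_v$ and $V_u\cap V_v$ is the
line $l_{uv}=\langle p_u,p_v\rangle$;
\item[(b)] if $u,v$ are at distance $2$, with common neighbour $w$, then
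$V_u\cap V_v=\{p_w\}$; if they are at greater distance, then
$V_u\cap V_v=\emptyset$;
\item[(c)] if $v$ has valence $k$, then $X_v:=\bigcup_{w\in N[v]}V_w$ spans a
$\Pp^{k+2}$;
\item[(d)] the restriction map $H^0(\Oc_{\Pp^r}(1))\to H^0(\Oc_X(1))$ is
bijective.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:local}
Let $X$ be a realization of $G$. Then:
\begin{itemize}
\item[(i)] $X$ is a planar Zappatic surface with dual graph $G$. Its Zappatic
singularities are an $R_3$-point $p_v$ for each bivalent $v$ and an $S_4$-point
$p_v$ for each trivalent $v$.
\item[(ii)] For $n\geq1$, $H^0(\Oc_X(n))$ is the space of collections of forms
$F_v\in H^0(\Oc_{V_v}(n))$ such that $F_u=F_v$ on $l_{uv}$ for every edge $uv$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a) and (b), the planes through $p_v$ are exactly those of $X_v$; in
particular the points $p_v$ are distinct. The planes through any other point
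are pairwise adjacent, so there are at most two of them. By (a), (b) and (c),
$X_v$ is the cone with vertex $p_v$ over a curve as in Definition
\ref{def:zapp}. This proves (i).

Near each of its points $X$ coincides with some $X_v$. So for (ii) it suffices
to find a form on the span of $X_v$ which restricts to $F_w$ for all
$w\in N[v]$. By (c), this span has coordinates $x_0,x_1,x_2$ and $y_w$, one for
each neighbour $w$ of $v$, such that $y_w$ cuts $l_{vw}$ on $V_w$ and vanishes
on the other planes of $X_v$. Write $F_v$ as a form in $x_0,x_1,x_2$. On $V_w$
we have $F_w-F_v=y_wH_w$ for some form $H_w$, and $F_v+\sum_w y_wH_w$ is the
required form.
\end{proof}

In genus $0$ and $1$ we use the same surfaces as \cite{CCFM}.

\begin{constr}\label{con:low}
{\em The chain with $d\geq2$ vertices and the cycle with $d\geq5$ vertices have
realizations.}

Call the coordinate points of $\Pp^r$ $p_0,\dots,p_{d+1}$ for the chain, and
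$p_i$, $i\in\mathbb{Z}/d\mathbb{Z}$, for the cycle. Set
$V_i=\langle p_{i-1},p_i,p_{i+1}\rangle$, $1\leq i\leq d$. Two coordinate
planes meet in the span of their common coordinate points, so (a), (b) and (c)
are immediate. A section of $\Oc_X(1)$ is the restriction of the unique linear
form having the same values on the coordinate vectors, whence (d).
\end{constr}

For higher genus we use the following graphs.

\begin{definition}\label{def:sparse}
A connected graph is \emph{admissible} if its vertices have valence $2$ or $3$
and
\begin{equation}\label{eq:sparse}
3n-2e\geq6
\end{equation}
for every connected subgraph, with $n$ vertices and $e$ edges, which contains a
cycle.
\end{definition}

For a subgraph of genus $h$, \eqref{eq:sparse} reads $n\geq2h+4$, so these are
the graphs of Theorem \ref{thm:graphs}. They have no cycle of length less than
$6$. A connected graph of genus $g$ with $d$ vertices has $d+g-1$ edges; if all
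valences are $2$ or $3$, it therefore has
\begin{equation}\label{eq:count}
2g-2\ \text{ trivalent vertices}\quad\text{and}\quad
d-2g+2\ \text{ bivalent vertices.}
\end{equation}

\begin{constr}\label{con:graph}
{\em For $g\geq1$ and $d\geq2g+4$ there is an admissible graph of genus $g$
with $d$ vertices.}

Subdividing an edge adds a vertex and preserves both the genus and
admissibility, so we may assume $d=2g+4$. Take the vertices $1,\dots,d$ and the
edges
\[
\{i,i+3\},\quad 1\leq i\leq d-3,\qquad\text{and}\qquad
\{2j-1,2j\},\quad 1\leq j\leq d/2 .
\]
The edges of the first kind form three disjoint paths, the \emph{strands}, one
for each residue class modulo $3$. We call the other edges \emph{rungs}; each
vertex lies on exactly one rung (cf.\ Figure \ref{fig:graph}). The graph is
connected, its valences are $2$ or $3$, and its genus is $d/2-2=g$.

Let $K$ be a connected subgraph with $n$ vertices and $e$ edges which contains
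a cycle. If $K$ meets all three strands, it has at most $n-3$ strand edges and
at most $n/2$ rungs. Otherwise the cycle meets exactly two strands and, the
rungs being disjoint, it has an edge $\{i,i+3\}$ in each of them. As $i$ and
$i+3$ have opposite parity, their rungs lead to different strands, so one of
these rungs is not in $K$. Hence $K$ has at most $n-2$ strand edges and at most
$(n-2)/2$ rungs. In both cases $e\leq 3n/2-3$, which is \eqref{eq:sparse}.
\end{constr}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.5cm,y=0.9cm]
\draw (1,2)--(5,2) (1,1)--(6,1) (2,0)--(6,0);
\foreach \x in {2,5} \draw[white,line width=6pt] (\x,0.7)--(\x,1.3);
\draw (1,2)--(1,1) (2,0)--(2,2) (3,1)--(3,0)
      (4,2)--(4,1) (5,0)--(5,2) (6,1)--(6,0);
\foreach \x/\y/\n in {1/2/1,2/2/4,4/2/7,5/2/10,3/1/5,6/1/11}
  \fill (\x,\y) circle (2pt) node[above] {$\scriptstyle\n$};
\foreach \x/\y/\n in {1/1/2,4/1/8,2/0/3,3/0/6,5/0/9,6/0/12}
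  \fill (\x,\y) circle (2pt) node[below] {$\scriptstyle\n$};
\end{tikzpicture}
\caption{The graph of Construction \ref{con:graph} for $g=4$, $d=12$}
\label{fig:graph}
\end{figure}

\begin{proposition}\label{prop:real}
Every admissible graph $G$ has a realization.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:real}: beginning]
Let $(\epsilon_v)$ be the standard basis of $\C^d$, indexed by the vertices.
For each trivalent vertex $v$ set
\[
\rho_v=\sum_{w\in N[v]}a_{vw}\,\epsilon_w ,
\]
with general coefficients $a_{vw}\in\C$. Let $U$ be the quotient of $\C^d$ by
the span of the $\rho_v$, let $\hat p_v\in U$ be the class of $\epsilon_v$, and
for every vertex $v$ set
\[
\hat V_v=\langle\,\hat p_w : w\in N[v]\,\rangle\subseteq U .
\]
The properties we need will follow from the next claim.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{claim}\label{cl:rank}
One has $\dim U=r+1$. Moreover, let $A$ be a non-empty set of vertices and let
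$m$ be the least number of vertices of a connected subgraph containing $A$.
Then
\[
\dim\sum_{v\in A}\hat V_v\ \geq\ k:=\min\{m+2,\,6\}.
\]
\end{claim}

\begin{proof}
Join a new vertex $z$ to all bivalent vertices, so that every vertex of $G$ has
valence $3$ in the enlarged graph. Let $W\supseteq A$ be a set of vertices of
$G$. In the enlarged graph, the number of edges leaving $W$ is
$\sum_i(3n_i-2e_i)$, where $n_i$ and $e_i$ count the vertices and edges of the
connected components of the subgraph induced on $W$. A tree contributes
$n_i+2\geq3$, and any other component at least $6$ by \eqref{eq:sparse}. So the
sum is at least $6$, unless $W$ induces a single tree, in which case it is at
least $m+2$.

By Theorem \ref{thm:menger} there are $k$ edge-disjoint paths from $A$ to $z$.
We may assume that each meets $A$ only at its first vertex. If a path is a
single edge $vz$, replace it by the vertex $v$; otherwise replace it by the
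path formed by its inner vertices. We get $k$ paths in $G$, which start at
vertices $t_1,\dots,t_k\in\bigcup_{v\in A}N[v]$ and end at bivalent vertices of
$G$. They are pairwise vertex-disjoint, since edge-disjoint paths cannot share
an inner vertex of valence $3$.

For a trivalent vertex $v$ of $G$, let $v'\in N[v]$ be the successor of $v$ if
$v$ lies on one of these paths, and let $v'=v$ otherwise. The vertices $v'$ and
$t_1,\dots,t_k$ are all distinct. Thus the vectors $\rho_v$ and
$\epsilon_{t_1},\dots,\epsilon_{t_k}$ are linearly independent for the special
choice $\rho_v=\epsilon_{v'}$, hence also for a general choice. It follows that
$\hat p_{t_1},\dots,\hat p_{t_k}$ are independent and, by \eqref{eq:count},
that $\dim U=d-(2g-2)=r+1$. There are finitely many sets $A$, so a general
choice works for all of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}: conclusion]
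The space $\hat V_v$ has three generators, or four generators and a relation
with non-zero coefficients. Claim \ref{cl:rank} with $A=\{v\}$ shows that
$\dim\hat V_v=3$, so any three of these generators are independent. Hence, in
the space $\Pp^r$ of one-dimensional subspaces of $U$, we get planes $V_v$ and
points $p_v$, with $p_u\neq p_v$ for adjacent $u,v$.

If $u,v$ are at distance $\delta$, the claim with $A=\{u,v\}$ gives
\[
\dim(\hat V_u\cap\hat V_v)\leq\max\{3-\delta,\,0\}.
\]
As $V_u\cap V_v$ contains $p_w$ for all $w\in N[u]\cap N[v]$, (a) and (b)
follow. If $v$ has valence $k$, the span of $X_v$ has dimension at most $k+2$
by (a), and at least $k+2$ by the claim with $A=N[v]$. This is (c).

Finally, $X$ spans $\Pp^r$. A section $s$ of $\Oc_X(1)$ is a function on
$\bigcup\hat V_v$ which is linear on each $\hat V_v$. So the linear form
$\epsilon_v\mapsto s(\hat p_v)$ on $\C^d$ kills every $\rho_v$, and it descends
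to a linear form on $U$ which restricts to $s$. This proves (d).
\end{proof}

\section{Degenerations of scrolls: smoothing the ruling}\label{S:smooth}

In this section we smooth all the above surfaces by a single argument.

\begin{theorem}\label{thm:smooth}
Let $X\subset\Pp^r$ be a realization of a graph $G$ of genus $g$ with $d$
vertices. Then $[X]$ lies in the closure of $\U_{d,g}$. In particular
$\U_{d,g}$ is not empty.
\end{theorem}

\begin{proof}
Let $\G$ be the Grassmannian of lines in $\Pp^r$ and let
\[
0\to\mathcal{K}\to\Oc_\G^{\,r+1}\to\mathcal{Q}\to0
\]
be its tautological sequence, where $\mathcal Q$ has fibre $H^0(\Oc_l(1))$ at a
line $l$.

\medskip\noindent\emph{Step 1: the ruling of $X$.}
Let $C_v\subset\G$ be the pencil of lines of $V_v$ through $p_v$. For each edge
$uv$, the line $l_{uv}$ is a point of both $C_u$ and $C_v$, and by (b)
different edges at $v$ give different points of $C_v$. Gluing the pencils at
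these points, we get a nodal curve $C_0$ with dual graph $G$, hence of
arithmetic genus $g$, and a morphism $f_0:C_0\to\G$. The bundle
$E_0=f_0^*\mathcal Q$ has degree $1$ on each component, so $\chi(E_0)=r+1$.

The surface $\Pp(E_0|_{C_v})$ is the blow-up of $V_v$ at $p_v$, hence
$H^0(C_v,\Sym^nE_0)=H^0(\Oc_{V_v}(n))$. Evaluating a section at the node
$l_{uv}$ amounts to restricting a form to the line $l_{uv}$. Therefore Lemma
\ref{lem:local}(ii) says that
\begin{equation}\label{eq:sym}
H^0(C_0,\Sym^nE_0)=H^0(\Oc_X(n)),\qquad n\geq1 .
\end{equation}
By (d) we get $h^0(E_0)=r+1$, that is, $H^1(E_0)=0$.

\medskip\noindent\emph{Step 2: deforming the ruling.}
The bundle $f_0^*\T_\G=f_0^*\mathcal K^\vee\otimes E_0$ is a quotient of
$E_0^{\oplus(r+1)}$, so $H^1(f_0^*\T_\G)=0$. Let $\CC\to\D$ and $f:\CC\to\G$ be
given by Lemma \ref{lem:def}, and let $E_t$ be the restriction of
$f^*\mathcal Q$ to the fibre $C_t$. Let $\X$ be the image, with its reduced
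structure, of the natural map
\[
\varphi:\Pp(f^*\mathcal Q)\to\Pp^r\times\D .
\]
It is integral and dominates $\D$, so it is flat over $\D$. The fibre $\X_t$ is
supported on the image of $\varphi_t:\Pp(E_t)\to\Pp^r$. In particular
$(\X_0)_{\rm red}=X$.

For $t$ outside a countable subset of $\D$, the fibre $\X_t$ is reduced and, by
semicontinuity, $H^1(E_t)=0$ and $h^0(\Sym^nE_t)\leq h^0(\Sym^nE_0)$ for all
$n$. We may also assume that the lines parametrized by $C_t$ span $\Pp^r$ and
that two of them are skew. Indeed, both conditions are open in $t$ and hold for
$t=0$: by (a), general lines of two adjacent pencils are skew. Fix such a
$t\neq0$. Then $\varphi_t$ is finite, because it embeds each fibre of
$\Pp(E_t)\to C_t$, and any other contracted curve would give a point common to
all the lines.

\medskip\noindent\emph{Step 3: comparing Hilbert polynomials.}
We have a surjection $\Oc_{\X_0}\to\Oc_X$ and an injection
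$\Oc_{\X_t}\to\varphi_{t*}\Oc_{\Pp(E_t)}$. Together with flatness and
\eqref{eq:sym}, they give, for $n\gg0$,
\begin{align*}
h^0(\Oc_X(n))&\leq h^0(\Oc_{\X_0}(n))=h^0(\Oc_{\X_t}(n))\\
&\leq h^0(\Sym^nE_t)\leq h^0(\Sym^nE_0)=h^0(\Oc_X(n)).
\end{align*}
Equality holds throughout, so both maps of sheaves are isomorphisms. Thus
$\X_0=X$ as schemes, and the finite morphism $\varphi_t$ is an isomorphism onto
$\X_t$. Hence $\X_t$ is a smooth, non-special, non-degenerate scroll of degree
$d$ and genus $g$, i.e.\ $[\X_t]\in\U_{d,g}$. This holds for a dense set of
$t\in\D$, and the theorem follows.
\end{proof}

\section{Hilbert schemes of scrolls}\label{S:hilb}

It remains to see that $\U_{d,g}$ is dense in a component of the Hilbert
scheme, with the stated properties. No novelty is claimed here (compare
\cite{APS}, \cite[\S\,5]{CCFM} and \cite[\S\,5]{CCFMns}).

\begin{lemma}\label{lem:open}
At each point $[S]\in\U_{d,g}$ the Hilbert scheme is smooth, of dimension
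$(r+1)^2+7(g-1)$, and $\U_{d,g}$ contains an analytic neighbourhood of $[S]$.
\end{lemma}

\begin{proof}
Let $\pi:S=\Pp(E)\to C$ be the projection. The bundle $\T_S$ is an extension of
$\pi^*\T_C$ by $\T_{S/C}$. These have no higher direct images, and their direct
images are $\T_C$ and the bundle of traceless endomorphisms of $E$, which has
rank $3$ and degree $0$. Hence $H^2(\T_S)=0$ and $\chi(\T_S)=6(1-g)$. Moreover
$H^2(\Oc_S)=0$, and $\Oc_S(1)$ has no higher cohomology. From the sequences
\begin{gather*}
0\to\Oc_S\to\Oc_S(1)^{\oplus(r+1)}\to\T_{\Pp^r}|_S\to0,\\
0\to\T_S\to\T_{\Pp^r}|_S\to\N_{S/\Pp^r}\to0,
\end{gather*}
we see that $\N_{S/\Pp^r}$ has no higher cohomology and that
$h^0(\N_{S/\Pp^r})=(r+1)^2-7(1-g)$. The first assertion follows.

The second is an instance of Kodaira's stability of fibrations \cite{Kod}. Let
$\mathcal S\to B$ be the universal family over a small ball centred at $[S]$. A
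ruling of $S$ has normal bundle $\Oc_{\Pp^1}$ in $S$, so the relative Hilbert
scheme of lines of $\mathcal S\to B$, which is proper over $B$, is smooth of
relative dimension $1$ along $C$. After shrinking $B$, it has a connected
component which is a smooth family of curves with central fibre $C$. The
tautological $\Pp^1$-bundle on this component maps to $\mathcal S$,
isomorphically over $[S]$, hence also over nearby points. So the nearby
surfaces are smooth scrolls. They are non-special and non-degenerate by
semicontinuity.
\end{proof}

\begin{lemma}\label{lem:irr}
If $\U_{d,g}$ is not empty, it is irreducible and dominates $\M_g$.
\end{lemma}

\begin{proof}
If $\Pp(E)$ is a smooth scroll, then $E$ is globally generated of rank two on a
curve, so a general section vanishes nowhere. Hence $E$ is an extension
\[
0\to\Oc_C\to E\to L\to0,\qquad L\in\Pic^d(C),
\]
given by a class $\xi\in H^1(L^{-1})$. Since $d>0$, this space has dimension
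$d+g-1$ for all $C$ and $L$.

Take a family of smooth curves with a section, over a smooth irreducible base,
in which every curve of genus $g$ occurs; for $g\geq2$, pointed tricanonical
curves will do (cf.\ \cite{DM}). The triples $(C,L,\xi)$ form a vector bundle
$Z$ over the relative $\Pic^d$ of this family, and $Z$ carries a universal
extension. So $Z$ is irreducible and dominates $\M_g$. The conditions that
$H^1(E)=0$ and that $\Oc_{\Pp(E)}(1)$ be very ample define an open subset
$Z^\circ\subseteq Z$, which is non-empty by assumption. The bundle of bases of
$H^0(E)$ over $Z^\circ$ is therefore irreducible and dominates $\M_g$. It maps
to the Hilbert scheme with image $\U_{d,g}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:graphs}]
Let $d,g$ be as in Theorem \ref{thm:main}. Some graph of genus $g$ with $d$
vertices has a realization $X$: use Construction \ref{con:low} if $g\leq1$, and
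Construction \ref{con:graph} with Proposition \ref{prop:real} if $g\geq2$. By
Theorem \ref{thm:smooth}, $\U_{d,g}$ is not empty and its closure $\HH_{d,g}$
contains $[X]$.

By Lemmas \ref{lem:open} and \ref{lem:irr}, $\HH_{d,g}$ is an irreducible
component of the Hilbert scheme and satisfies (i) and (iii). Any component
whose general point lies in $\U_{d,g}$ is contained in $\HH_{d,g}$, which gives
uniqueness. Assertion (ii) follows from Lemma \ref{lem:local}(i), by
\eqref{eq:count} if $g\geq1$, and because a chain has $d-2$ bivalent vertices
if $g=0$. Since $X$ may be taken to be a realization of any admissible graph,
Theorem \ref{thm:graphs} is proved as well.
\end{proof}

\section{Comments on the original approach}\label{S:comments}

We conclude by indicating what replaces each of the main steps of \cite{CCFM}.

There, the planes are added two at a time, and each new pair has to be put in
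good position with respect to all earlier planes, by a case analysis and
computations in coordinates (Constructions 4.1, 4.2 and Claim 4.3 of
\cite{CCFM}). Here all intersections, including isolated points, and the types
of all singularities are read off from the inequality of Claim \ref{cl:rank}.

The smoothing in \cite{CCFM} starts from degenerations of rational scrolls
obtained by blow-ups and twists (Proposition 3.8), and continues with the
cohomology of the normal sheaf and of the sheaf $T^1$ of a reducible surface
(Lemma 4.7). Here the only vanishing needed to smooth $X$ is $H^1(E_0)=0$ on a
nodal curve, which is just the linear normality of $X$.

Finally, the surface produced in \cite{CCFM} is not known in advance to be
ruled, and this is why the results of \cite{CCFMk2} and adjunction theory enter
the proof of Theorem 4.6 there. Since we deform the lines themselves, this step
disappears.

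\end{document}
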